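\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem*{corollarynonum}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
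\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\title{Inversion of subadjunction for $L^p$ multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenstein proved that the adjoint ideal of a generically exceptional log-canonical center $Z$ on a smooth variety restricts to a multiplier ideal on the normalization of $Z$. Multiplier ideals are the case $t=1$ of a family of ideals, which consist of the functions $\varphi$ such that $(X,\Delta-t\dv\varphi)$ is klt and correspond to $L^p$ conditions with $p=2t$. We prove the restriction theorem for these ideals, and for their log-canonical counterparts, for all $0<t\le 1$, and we show that it fails for every $t>1$. The variety $X$ only has to be normal and the center need not be exceptional. In fact, once restriction is replaced by a residue map, the theorem holds for every subvariety $Z$, including those along which $(X,\Delta)$ is not log-canonical. It also applies to pluricanonical forms on varieties that are not $\Q$-Gorenstein. As a consequence we obtain inversion of subadjunction for boundaries with a negative part, with an optimal bound on the index.
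\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety and let $\Delta$ be an effective $\R$-divisor such that $K_X+\Delta$ is $\R$-Cartier. We use the words klt and log-canonical (lc) also for divisors that are not effective. With this convention, a regular function $\varphi$ belongs to the multiplier ideal $\cJ(X,\Delta)$ exactly when $(X,\Delta-\dv\varphi)$ is klt. More generally, for a real number $t>0$ there are ideals
\begin{align*}
\cJ_t(X,\Delta)&=\{\varphi\in\cO_X \mid (X,\Delta-t\dv\varphi)\text{ is klt}\},\\
\cJ'_t(X,\Delta)&=\{\varphi\in\cO_X \mid (X,\Delta-t\dv\varphi)\text{ is lc}\}.
\end{align*}
If $X$ is smooth and $\Delta=\sum c_i\dv f_i$, the first condition says that $|\varphi|^{2t}\prod|f_i|^{-2c_i}$ is locally integrable, so $\cJ_t$ is an $L^p$ multiplier ideal with $p=2t$. The ideal $\cJ'_1$ is the maximal non-lc ideal of \cite{FST}. The values $t=1/m$ govern $m$-canonical forms in the way that $t=1$ governs canonical forms.

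Let $Z\subseteq X$ be a subvariety with normalization $\nu:Z^n\to Z$. Suppose for the moment that $X$ is smooth and projective, that $\Delta$ is rational, and that $Z$ is a \emph{generically exceptional} lc center. By this we mean that $(X,\Delta)$ is lc at the generic point of $Z$, that exactly one divisor of log discrepancy zero has center containing $Z$, and that this center is $Z$. Eisenstein \cite{Eisenstein} defined an adjoint ideal $\adj_Z(X,\Delta)$ and proved that restriction to $Z$ gives an exact sequence
\[0\to\cJ(X,\Delta)\to\adj_Z(X,\Delta)\to\cJ(Z^n,\Delta_{Z^n})\to0.\]
Here $\Delta_{Z^n}$ is a general boundary produced by Kawamata's subadjunction \cite{Kawamata}, and its multiplier ideal is contained in the conductor of $\nu$.

For which pairs, which subvarieties and which exponents $t$ is there such a theorem? We show that no hypothesis on the pair or on the subvariety is needed, and that the range of exponents is exactly $0<t\le1$.

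We first state the result when $Z$ is an lc center, of any kind. Subadjunction gives a discriminant b-divisor $\bB$ on $Z^n$; see \cite[Definition 1.3]{FH} or Section \ref{sec:res}. Write $1-a(P)$ for its coefficient at a prime divisor $P$ over $Z^n$. Let $\cJ_t(Z^n,\bB)$ be the ideal of all $\varphi\in\cO_{Z^n}$ with $a(P)+t\ord_P\varphi>0$ for every $P$, and define $\cJ'_t(Z^n,\bB)$ by the corresponding weak inequalities. On $X$, put
\[\adj_{Z,t}(X,\Delta)=\{\varphi\in\cJ'_t(X,\Delta)\mid\text{every lc center of }(X,\Delta-t\dv\varphi)\text{ contains }Z\}.\]

\begin{theoremnonum}[Theorem \ref{main} for lc centers]
Let $X$ be a normal variety, let $\Delta$ be an effective $\R$-divisor with $K_X+\Delta$ $\R$-Cartier, and let $Z$ be an lc center of $(X,\Delta)$. Let $0<t\le1$. Then:
\begin{enumerate}
\item $\cJ_t(Z^n,\bB)$ lies in the conductor of $\nu$, and so is an ideal on $Z$.
\item $\adj_{Z,t}(X,\Delta)\cdot\cO_Z=\cJ_t(Z^n,\bB)$.
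\item Restriction to $Z$ gives an exact sequence
\[0\to\cJ_t(X,\Delta)+\sum_{Z'\supsetneq Z}\adj_{Z',t}(X,\Delta)\to\adj_{Z,t}(X,\Delta)\to\cJ_t(Z^n,\bB)\to0.\]
\item $\cJ'_t(X,\Delta)\cdot\cO_Z=\cJ'_t(Z^n,\bB)\cap\cO_Z$.
\end{enumerate}
For every $t>1$, each of these statements fails for some pair with $X=\C^2$.
\end{theoremnonum}

Eisenstein's theorem is (1)--(3) for $t=1$ under his hypotheses (Remark \ref{compare}). The counterexamples for $t>1$ are Examples \ref{tangent} and \ref{cusp}.

Theorem \ref{main} is more general in two ways. First, $Z$ may be \emph{any} subvariety. When $(X,\Delta)$ is not lc at the generic point of $Z$, restriction is replaced by a residue map, whose target can have any rank, and all four statements persist. Second, $\cO_X$ may be replaced by a divisorial sheaf $\cO_X(L)$, and effectivity of $\Delta$ by that of $\Delta+tL$. This covers pluricanonical forms with no $\Q$-Gorenstein assumption.

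The proof has two ingredients. The injectivity theorem of Ambro and Fujino lets us multiply a given extension by a rational function without changing its residue, in such a way that all negative log discrepancies shrink by at least the factor $1-t$. We then repeat the operation. Only finitely many log discrepancies matter and each moves in a discrete set, so after finitely many steps none of them is negative.

Inversion of adjunction is false for boundaries with a negative part. Our first corollary says that it becomes true when the negative part is extended correctly.

\begin{corollarynonum}[Inversion of subadjunction for sub-pairs]
In the situation of the theorem, let $X$ be affine, let $\varphi\neq0$ be a regular function on $Z$, let $c>0$, and let $k\ge c$ be an integer. Then $(Z^n,\bB-c\dv\varphi)$ is lc if and only if $\varphi^k$ extends to a regular function $\psi$ such that $(X,\Delta-\frac ck\dv\psi)$ is lc. The bound $k\ge c$ is optimal.
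\end{corollarynonum}

\begin{corollarynonum}[Extension of log pluricanonical forms]
Let $S+B$ be a reduced simple normal crossings divisor on a smooth projective variety $X$, and let $m\ge1$. A section of $\cO_S(m(K_X+S+B))$ extends to $X$ as soon as it extends to $X\setminus B$.
\end{corollarynonum}

We also decompose $\cJ'_t/\cJ_t$ into sheaves on normalized subvarieties (Corollary \ref{filtration}), prove inversion of adjunction for a Cartier divisor when neither it nor the ambient variety is $\Q$-Gorenstein (Corollary \ref{valuative}), and prove a vanishing theorem for all $t\le1$ (Corollary \ref{vanishing}).

The closest earlier results, besides \cite{Eisenstein}, are the following. Log-canonical inversion of adjunction is due to Kawakita \cite{Kawakita} for divisors, and to Hacon \cite{Hacon} and Fujino--Hashizume \cite{FH} for arbitrary lc centers. In particular, \cite[Theorem 1.2]{FH} identifies the zero sets of the ideals in (2) and (4). The b-semiampleness theorem of Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT} allows one to phrase such results with an ordinary boundary. For $t=1$ and normal divisors, Fujino \cite{FujinoNLC} proved a restriction theorem for a different non-lc ideal. In the same setting, (4) is asked in \cite{FST}, and special cases are proved there and in \cite{KS}. Analytic extension theorems for $t=1$, some of which treat higher jumping numbers or non-exceptional centers, are in \cite{Demailly,Kim,Chan}.

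Our iteration is a valuative form of the one by which Berndtsson and P\u aun \cite{BP} proved $L^{2/m}$ extension from smooth hypersurfaces. The breakdown of the analytic estimates for $p>2$ is well known \cite[Appendix 3]{Fornaess}. Their argument needs a finite integral, whereas the integrals attached to $\cJ'_t$ may diverge, and the Ohsawa measure of a maximal center with several lc places is infinite \cite{Kim}. Lemma \ref{separate}, which takes the place of the Ohsawa--Takegoshi theorem, is a variant for sub-pairs of the arguments in \cite[Section 6]{Ambro}. Sato and Takagi \cite{ST} use the exponent $1-1/m$ in a related way to study deformations that are not $\Q$-Gorenstein.

All varieties are defined over $\C$, and all resolutions are projective morphisms. Subvarieties of $X$ are closed, irreducible and different from $X$.

\section{Log-canonical centers of sub-pairs and the adjoint ideals}

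\begin{definition}
A \emph{sub-pair} $(X,\Theta)$ is a normal variety with an $\R$-divisor such that $K_X+\Theta$ is $\R$-Cartier. It is a \emph{pair} if $\Theta$ is effective. For a prime divisor $F$ over $X$ we write $A_\Theta(F)$ for the log discrepancy. The sub-pair is \emph{lc} if $A_\Theta(F)\ge0$ for all $F$, and \emph{klt} if $A_\Theta(F)>0$ for all $F$. We call $F$ \emph{critical} if $A_\Theta(F)=0$. An \emph{lc center} is the center of a critical divisor, provided that $(X,\Theta)$ is lc near the generic point of that center.
\end{definition}

The following data are fixed from now on.

\begin{setup}\label{setup}
Let $(X,\Delta)$ be a sub-pair, let $t>0$ be a real number, and let $L$ be an integral Weil divisor with $\Delta+tL\ge0$.
\end{setup}

We regard $\cO_X(L)$ as a sheaf of rational functions. For a rational function $\varphi\ne0$ put
\[\Delta_\varphi=\Delta-t\dv\varphi,\qquad A_\varphi(F)=A_{\Delta_\varphi}(F)=A_\Delta(F)+t\ord_F\varphi.\]
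For $\varphi=0$ put $A_\varphi(F)=+\infty$. Then $A_{\varphi+\psi}\ge\min(A_\varphi,A_\psi)$.

\begin{example}\label{pluri}
Any pair satisfies Setup \ref{setup} with $L=0$. For another example, let $\Gamma$ be an effective $\Q$-divisor on a normal variety $X$, with no assumption on $K_X+\Gamma$, and let $m\Gamma$ be integral. Take $t=1/m$, $L=m(K_X+\Gamma)$ and $\Delta=-K_X$. If $\varphi$ is a section of $\cO_X(L)$ with divisor of zeros $G=L+\dv\varphi$, then $\Delta_\varphi=\Gamma-\frac1mG$.
\end{example}

\begin{definition}
For a closed subset $T\subseteq X$, define a subsheaf $\cJ^T_t\subseteq\cO_X(L)$ as follows. A section $\varphi$ over $U$ belongs to $\cJ^T_t$ if $A_\varphi(F)\ge0$ for all divisors $F$ over $U$, with strict inequality when the center of $F$ lies in $T$. Put $\cJ_t=\cJ^X_t$ and $\cJ'_t=\cJ^\emptyset_t$.

For a subvariety $Z$, define $\adj_{Z,t}\subseteq\cO_X(L)$ in the same way, requiring strict inequality unless the center of $F$ on $X$ contains $Z$.
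\end{definition}

For $L=0$ these are the ideals of the introduction. They can be computed on one resolution, chosen independently of $\varphi$.

\begin{prop}\label{finite}
Let $g:Y\to X$ be a resolution. Let $\Sigma=\sum E_i$ be a reduced simple normal crossings divisor on $Y$ that contains the exceptional divisors and the strict transforms of $\Supp\Delta$ and $\Supp L$. Let $\varphi\neq0$ be a section of $\cO_X(L)$ over $U$, and consider only those $E_i$ that meet $g^{-1}(U)$.
\begin{enumerate}
\item $(U,\Delta_\varphi)$ is lc if and only if $A_\varphi(E_i)\ge0$ for all $i$. In that case each of its lc centers is the image of a stratum of $\Sigma$.
\item Suppose that $g^{-1}(T)$ is a union of components of $\Sigma$. Then $\varphi\in\cJ^T_t$ if and only if $A_\varphi(E_i)\ge0$ for all $i$, with strict inequality when $g(E_i)\subseteq T$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $U$, the crepant pull-back of $\Delta_\varphi$ is $\Sigma-\sum A_\varphi(E_i)E_i-tG$. Here $G$ is the part of the divisor of $\varphi$ outside $\Sigma$, which is effective. Hence, for every $F$ over $U$,
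\[A_\varphi(F)=A_\Sigma(F)+t\ord_FG+\sum_i\ord_F(E_i)A_\varphi(E_i).\]
The first two terms are non-negative, and the first vanishes only if the center of $F$ on $Y$ is a stratum of $\Sigma$. This gives (1). If the center of $F$ lies in $T$, then $\ord_F(E_i)>0$ for some $E_i$ over $T$, and this gives (2).
\end{proof}

Fix one such resolution and let $\cC$ be the finite set of images of the strata of $\Sigma$. Then $\cJ_t=\cJ_t^T$ where $T$ is the union of all members of $\cC$, and $\adj_{Z,t}=\cJ^T_t$ where $T$ is the union of the members that do not contain $Z$. Applying (2) on a higher resolution shows that all these sheaves are coherent.

\section{Subadjunction and residues}\label{sec:res}

Let $E$ be a critical divisor of a sub-pair $(X,\Theta)$. Take a log resolution $g:Y\to X$ on which $E$ appears, and write $K_Y+\Theta_Y=g^*(K_X+\Theta)$. The \emph{different} of $\Theta$ on $E$ is $\Theta_E=(\Theta_Y-E)|_E$. The log discrepancies of $(E,\Theta_E)$ do not depend on $Y$. If $(X,\Theta)$ is lc, then so is $(E,\Theta_E)$. If $u$ is a rational function with $\ord_Eu=0$ and $c\in\R$, then
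\begin{equation}\label{twist}
(\Theta+c\dv u)_E=\Theta_E+c\dv(u|_E).
\end{equation}

\begin{definition}
Let $Z$ be an lc center of $(X,\Theta)$ and let $P$ be a prime divisor over $Z^n$. Put
\[a_\Theta(P)=\inf_{E,F}\frac{A_{\Theta_E}(F)}{e_F}.\]
Here $E$ runs over the critical divisors with center $Z$, and $F$ runs over the prime divisors over $E$ whose valuation restricts on $\C(Z)$ to a positive multiple $e_F\ord_P$ of $\ord_P$.
\end{definition}

For fixed $E$, the infimum over $F$ is the lc threshold of the pull-back of $P$ over the generic point of $P$. So, for a pair, $1-a_\Theta(P)$ is the coefficient of $P$ in the discriminant $\bB$ of \cite[Definition 1.3]{FH}. If $u$ is a unit at the generic point of $Z$, then \eqref{twist} gives
\begin{equation}\label{twista}
a_{\Theta+c\dv u}(P)=a_\Theta(P)-c\ord_P(u|_Z).
\end{equation}
We write $a_\Theta\ge0$ or $a_\Theta>0$ when the inequality holds for every $P$.

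\begin{lemma}\label{adjunction}
Let $Z$ be an lc center of a sub-pair $(X,\Theta)$ with $X$ affine, and let $E$ be a critical divisor with center $Z$.
\begin{enumerate}
\item If $a_\Theta\ge0$, then $(E,\Theta_E)$ is lc. If $a_\Theta>0$, then moreover all lc centers of $(E,\Theta_E)$ dominate $Z$.
\item If $(X,\Theta)$ is lc, then $a_\Theta\ge0$. If moreover no lc center is strictly contained in $Z$, then $a_\Theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a prime divisor over $E$. If $F$ dominates $Z$, then $A_{\Theta_E}(F)\ge0$, because $(X,\Theta)$ is lc near the generic point of $Z$. Otherwise $\ord_F$ restricts to a positive multiple of some $\ord_P$, by Abhyankar's inequality and \cite[Lemma 2.45]{KM}. This proves (1).

The first claim of (2) holds because all the differents are lc. For the second, let $Q\subsetneq Z$ be the center of $P$. It contains none of the finitely many lc centers. So there is a regular function $h$ that vanishes on $Q$ and does not vanish identically on any lc center. For small $\epsilon>0$ the sub-pair $(X,\Theta+\epsilon\dv h)$ is lc. By \eqref{twista} we get $a_\Theta(P)\ge\epsilon\ord_P(h|_Z)>0$.
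\end{proof}

We return to Setup \ref{setup}. Let $Z$ be any subvariety, with generic point $\eta$.

\begin{definition}
The \emph{space of residues} along $Z$ is
\[R_Z=(\cJ'_t)_\eta/(\cJ^Z_t)_\eta.\]
The class of $\varphi\in(\cJ'_t)_\eta$ is written $\res_Z\varphi$, or simply $\res\varphi$.
\end{definition}

The maximal ideal of $\cO_{X,\eta}$ annihilates $R_Z$, so $R_Z$ is a finite-dimensional vector space over $\C(Z)$. We have $\res\varphi\ne0$ if and only if $Z$ is an lc center of $(X,\Delta_\varphi)$. In particular $R_Z=0$ unless $Z\in\cC$.

For $r=\res\varphi\neq0$ we put $a_r=a_{\Delta_\varphi}$. This depends only on $r$. Indeed, if $\res\psi=r$, then $A_{\psi-\varphi}(E)>0$ for all $E$ with center $Z$. Hence $\Delta_\varphi$ and $\Delta_\psi$ have the same critical divisors with center $Z$, the function $\psi/\varphi$ restricts to $1$ on each of them, and the differents agree by \eqref{twist}. By \eqref{twista} we have $a_{\gamma r}(P)=a_r(P)+t\ord_P\gamma$ for $0\neq\gamma\in\C(Z)$.

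\begin{definition}
Let $\fb\subseteq\cO_X(L)$ be the coherent subsheaf of sections whose germ at $\eta$ lies in $(\cJ'_t)_\eta$, with no condition on open sets that miss $Z$. Put
\[\cR=\res(\fb),\qquad \cR^n=\nu_*\cO_{Z^n}\cdot\cR.\]
These are subsheaves of the constant sheaf $R_Z$ on $Z$. Let $\cJ_t(Z^n)\subseteq\cR^n$ be the subsheaf whose nonzero sections over $V\subseteq Z$ are the $r$ with $a_r(P)>0$ for all $P$ over $V$. Define $\cJ'_t(Z^n)$ likewise by $a_r(P)\ge0$.
\end{definition}

\begin{example}\label{lccase}
Suppose that $L=0$ and that $Z$ is an lc center of $(X,\Delta)$. Then $(\cJ'_t)_\eta=\cO_{X,\eta}$, and $(\cJ^Z_t)_\eta$ is its maximal ideal. So $R_Z=\C(Z)$, the residue is restriction to $Z$, $\cR=\cO_Z$ and $\cR^n=\nu_*\cO_{Z^n}$. Since $a_r(P)=a_\Delta(P)+t\ord_Pr$, the sheaves just defined are the ideals $\cJ_t(Z^n,\bB)$ and $\cJ'_t(Z^n,\bB)$.
\end{example}

\begin{example}
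Let $X=\C^3$, $L=0$ and $Z=\{x=y=0\}$. Let $\Delta=c\sum_{i=1}^d\{y=\alpha_izx\}$, where the $\alpha_i$ are distinct and nonzero, $0<c<1$, and $cd=2+tk$ for an integer $k\ge1$. The pair is not lc along $Z$. Blowing up $Z$ shows that $\cR$ is the free $\C[z]$-module of forms of degree $k$ in $x$ and $y$. With $w=y/x$, the different attached to $r=x^{k-j}y^j$ on the exceptional divisor $\mathbb P^1\times\C$ is
\[c\sum_i\{w=\alpha_iz\}-tj\{w=0\}-t(k-j)\{w=\infty\}.\]
Blowing up $w=z=0$ gives $a_r(P)=-t(k-j)$ at $P=\{z=0\}$. So $z^lx^{k-j}y^j$ lies in $\cJ'_t(Z^n)$ exactly when $l\ge k-j$, and in $\cJ_t(Z^n)$ exactly when $l>k-j$.
\end{example}

\begin{remark}\label{compare}
In Example \ref{lccase}, let $X$ be projective. By \cite[Theorem 1.2]{FH} there is a resolution $h:W\to Z^n$ such that $\bB_W$ has simple normal crossings support and the numbers $a_\Delta(P)$ are the log discrepancies of $(W,\bB_W)$. The pull-back of $K_X+\Delta$ is $K_W+\bB_W+M_W$ with $M_W$ nef.

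In the setting of \cite{Eisenstein}, a generic Kawamata different has multiplier ideal $h_*\cO_W(\lceil-\bB_W\rceil)$. This is the sheaf of rational functions $r$ with $a_r>0$ for $t=1$, so it equals $\cJ_1(Z^n,\bB)$ by Theorem \ref{main}(1) below. In that setting $\adj_{Z,1}$ is Eisenstein's adjoint ideal, and $\adj_{Z',1}=\cJ(X,\Delta)$ for $Z'\supsetneq Z$. Thus Theorem \ref{main} contains his theorem.

Whenever $M_W$ is semiample (see \cite{BFMT} for rational $\Delta$), we may represent it by a general effective divisor with small coefficients and set $\Delta_{Z^n}=h_*(\bB_W+M_W)$. Then $K_{Z^n}+\Delta_{Z^n}\sim_\R\nu^*(K_X+\Delta)$, with no ample term. By the computation in Proposition \ref{finite}, $\Delta_{Z^n}$ and $\bB$ have the same ideals $\cJ_t$ and $\cJ'_t$ for all $t$ at once.
\end{remark}

Equality of residues can be checked on finitely many divisors. Choose $Y$ and $\Sigma$ as in Proposition \ref{finite}, such that $g^{-1}(Z)$ is a union of components of $\Sigma$. Let $\cE$ be the set of components that map onto $Z$.

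\begin{lemma}\label{equalres}
Let $\varphi,\psi\in(\cJ'_t)_\eta$ and put $\cE_\varphi=\{E\in\cE\mid A_\varphi(E)=0\}$. Then $\res\varphi\neq0$ if and only if $\cE_\varphi\ne\emptyset$. If $(\psi/\varphi)|_E=1$ for all $E\in\cE_\varphi$, and $A_\psi(E)>0$ for all $E\in\cE\setminus\cE_\varphi$, then $\res\psi=\res\varphi$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{finite}(2), with $T=Z$ and on a small neighborhood of $\eta$, to $\varphi$ and to $\psi-\varphi$.
\end{proof}

\section{Inversion of subadjunction}

\begin{theorem}[Inversion of subadjunction]\label{main}
Let $(X,\Delta)$ be a sub-pair, let $0<t\le1$, and let $L$ be an integral Weil divisor with $\Delta+tL\ge0$. Let $Z$ be any subvariety of $X$. Then:
\begin{enumerate}
\item $\cJ_t(Z^n)\subseteq\cR$. If $t=1$, then every nonzero $r\in R_Z$ with $a_r>0$ over an open set $V\subseteq Z$ is a section of $\cR$ over $V$.
\item $\res(\adj_{Z,t})=\cJ_t(Z^n)$.
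\item The residue map gives an exact sequence
\[0\to\cJ_t+\sum_{Z'\supsetneq Z}\adj_{Z',t}\to\adj_{Z,t}\to\cJ_t(Z^n)\to0.\]
\item $\res(\cJ'_t)=\cJ'_t(Z^n)\cap\cR$.
\end{enumerate}
\end{theorem}

By Example \ref{lccase} this implies statements (1)--(4) of the introduction, since an ideal of $\cO_{Z^n}$ that is contained in $\cO_Z$ lies in the conductor.

The only cohomological input is the following theorem. The absolute case is in \cite{Ambro} and the relative case is \cite[Theorem 6.1]{FujinoInj}.

\begin{theorem}[Injectivity]\label{inj}
Let $Y$ be a smooth variety, proper over an affine variety. Let $\Lambda$ be an $\R$-divisor on $Y$ with simple normal crossings support and coefficients in $[0,1]$. Let $M\sim_\R K_Y+\Lambda$ be a Cartier divisor, and let $D$ be an effective divisor supported on $\Supp\Lambda$. Then
\[H^q(Y,\cO_Y(M))\to H^q(Y,\cO_Y(M+D))\]
is injective for all $q$. \qed
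\end{theorem}

The next two statements are global. Their positivity hypothesis is automatic when $X$ is affine.

\begin{lemma}\label{separate}
Let $(X,\Theta)$ be a sub-pair, projective over an affine variety, with $-(K_X+\Theta)$ semiample. Let $E_1,\dots,E_s$, $s\ge1$, be critical divisors on which the different of $\Theta$ is lc. Then there is a rational function $u$ on $X$ such that $u|_{E_i}=1$ for all $i$ and
\[\ord_Fu\ge-A_\Theta(F)\]
for every divisor $F$ over $X$. The inequality is strict whenever $A_\Theta(F)>0$.
\end{lemma}

\begin{proof}
Take a log resolution $g:Y\to X$ on which the $E_i$ appear, and put $S=\sum E_i$. Write $\Theta_Y=\sum\theta_jF_j$, and define $N=\sum n_jF_j$ by
\[n_j=\lceil\theta_j\rceil-1\ \text{ if }\theta_j>0,\qquad n_j=\lfloor\theta_j\rfloor\ \text{ if }\theta_j\le0.\]
Then $\Theta_Y-N=S+\Lambda$, where $\Lambda$ has coefficients in $[0,1]$, and neither $N$ nor $\Lambda$ has a component in common with $S$.

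Let $N=N^+-N^-$ be the decomposition into positive and negative parts. The components of $N^+$ are the $F_j$ with $\theta_j>1$. They all appear in $\Lambda$. They are disjoint from $S$, because the differents $(\Theta_Y-E_i)|_{E_i}$ have coefficients at most $1$. So we have a commutative diagram with exact rows
\[\xymatrix{
0\ar[r]&\cO_Y(-N-S)\ar[r]\ar[d]&\cO_Y(-N)\ar[r]\ar[d]&\cO_S(-N)\ar[r]\ar[d]^{\simeq}&0\\
0\ar[r]&\cO_Y(N^--S)\ar[r]&\cO_Y(N^-)\ar[r]&\cO_S(N^-)\ar[r]&0.
}\]
Choose a general effective $\Gamma\sim_\R-g^*(K_X+\Theta)$ with small coefficients. Then
\[-N-S\sim_\R K_Y+\Lambda+\Gamma.\]
By Theorem \ref{inj} with $D=N^+$, the left vertical map is injective on $H^1$.

The constant $1$ is a section of $\cO_Y(N^-)$. Its restriction to $S$ therefore has zero image in $H^1(Y,\cO_Y(N^--S))$, and hence also in $H^1(Y,\cO_Y(-N-S))$. So there is a section $u$ of $\cO_Y(-N)$ with $u|_S=1$.

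We have $\Theta_Y-\dv u\le S+\Lambda$, and so $A_\Theta(F)+\ord_Fu\ge A_{S+\Lambda}(F)\ge0$. If the left side vanishes, then $F$ is critical for $S+\Lambda$, and its center on $Y$ is a stratum of $\lfloor S+\Lambda\rfloor$. The components of $\Theta_Y$ that contain this stratum are components of $\lfloor S+\Lambda\rfloor$, so they have $\theta_j\ge1$. Hence $A_\Theta(F)\le0$.
\end{proof}

\begin{prop}\label{extend}
In Setup \ref{setup}, suppose that $t\le1$, that $X$ is projective over an affine variety, and that $-(K_X+\Delta)$ is semiample. Let $0\neq\varphi\in H^0(X,\cO_X(L))$. Let $E_1,\dots,E_s$, $s\ge1$, be critical divisors of $\Delta_\varphi$ on which its different is lc. Then there is $\psi\in H^0(X,\cO_X(L))$ such that:
\begin{enumerate}
\item $(\psi/\varphi)|_{E_i}=1$ for all $i$;
\item $A_\psi(F)>0$ whenever $A_\varphi(F)>0$;
\item $(X,\Delta_\psi)$ is lc.
\end{enumerate}
\end{prop}

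\begin{proof}
Apply Lemma \ref{separate} to $\Theta=\Delta_\varphi$, and put $\varphi'=u\varphi$.

We first check that $\varphi'$ is a section of $\cO_X(L)$. Let $F$ be a prime divisor on $X$, with coefficient $\delta$ in $\Delta$ and $\ell$ in $L$. If $A_\varphi(F)\le0$, then $\ord_Fu\ge0$ and there is nothing to prove. Otherwise, using $\delta\ge-t\ell$ and $t\le1$,
\[\ord_F\varphi'>\ord_F\varphi-A_\varphi(F)=(1-t)\ord_F\varphi+\delta-1\ge-\ell-1.\]
Since the order is an integer, it is at least $-\ell$.

Next, for every $F$ over $X$,
\begin{equation}\label{contract}
A_{\varphi'}(F)=A_\varphi(F)+t\ord_Fu\ge(1-t)A_\varphi(F),
\end{equation}
with strict inequality if $A_\varphi(F)>0$. So $\varphi'$ satisfies (1) and (2). By \eqref{twist}, the $E_i$ are critical for $\Delta_{\varphi'}$ and their differents are unchanged. We can therefore repeat the construction. This gives sections $\varphi^{(k)}$, $k\ge1$, which satisfy (1), (2) and
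\[A_{\varphi^{(k)}}(F)\ge(1-t)^kA_\varphi(F).\]

Now fix $Y$ and $\Sigma$ as in Proposition \ref{finite}, and let $F$ be a component of $\Sigma$. The numbers $A_{\varphi^{(k)}}(F)$ lie in the set $A_\Delta(F)+t\Z$, whose negative elements are bounded away from $0$. Since $(1-t)^k\to0$, they are non-negative for large $k$. As $\Sigma$ has finitely many components, Proposition \ref{finite}(1) shows that $\psi=\varphi^{(k)}$ satisfies (3) for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements are local, so we assume that $X$ is affine and work with global sections. Lemma \ref{adjunction}(2) gives the inclusions
\[\res(\cJ'_t)\subseteq\cJ'_t(Z^n)\cap\cR,\qquad\res(\adj_{Z,t})\subseteq\cJ_t(Z^n)\cap\cR.\]

\emph{Step 1: The first inclusion is an equality, which proves (4).} Let $r=\res\varphi\ne0$, with $\varphi\in\fb$ and $a_r\ge0$. By Lemma \ref{adjunction}(1), the different of $\Delta_\varphi$ on each $E\in\cE_\varphi$ is lc. Proposition \ref{extend}, applied to these divisors, gives $\psi\in\cJ'_t$. By Lemma \ref{equalres} we have $\res\psi=r$.

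\emph{Step 2: The second inclusion is an equality.} Let $r=\res\varphi\neq0$, with $\varphi\in\fb$ and $a_r>0$. Choose a regular function $h$ that vanishes on every member of $\cC$ not containing $Z$, and has $h|_Z\neq0$. For $E\in\cE_\varphi$, the different of $\Delta_\varphi$ on $E$ is lc and all its lc centers dominate $Z$. So it stays lc when we add $\epsilon\dv(h|_E)$, for small $\epsilon>0$.

Apply Proposition \ref{extend} with $\Delta+\epsilon\dv h$ in place of $\Delta$. We get a section $\psi$ of $\cO_X(L)$ such that $(X,\Delta_\psi+\epsilon\dv h)$ is lc. Thus $(X,\Delta_\psi)$ is lc and has no lc center inside $\{h=0\}$. Its lc centers belong to $\cC$, so $\psi\in\adj_{Z,t}$. The perturbation does not change the log discrepancies of the divisors in $\cE$. Hence $\res\psi=r$ by Lemma \ref{equalres}.

\emph{Step 3: We prove (1), which together with Step 2 gives (2).} Let $r\neq0$ satisfy $a_r>0$. If $t<1$, assume also that $r$ is a section of $\cR^n$. Choose generators $\varphi_1,\dots,\varphi_s$ of $\fb$, and write $r=\sum\gamma_j\res\varphi_j$ with $\gamma_j\in\C(Z)$. If $t<1$, we take the $\gamma_j$ regular on $Z^n$. Lift them to $\tilde\gamma_j\in\cO_{X,\eta}$ and put $\varphi=\sum\tilde\gamma_j\varphi_j$. Then $\res\varphi=r$, and we have to remove the extra poles of $\varphi$.

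Choose a regular function $h$ with $h|_Z\ne0$ such that $\varphi$ is a section of $\cO_X(L)$ on $\{h\ne0\}$. Let $\varphi_0$ be a general $\C$-linear combination of the $\varphi_j$. Put
\[\Theta=\Delta_\varphi+(1-t)\dv(\varphi_0/\varphi)+\epsilon\dv h.\]
We claim that, for small $\epsilon>0$, each $E\in\cE_\varphi$ is critical for $\Theta$ and $(E,\Theta_E)$ is lc.

Since $A_{\varphi_j}(E)\ge0=A_\varphi(E)$, the restrictions $w_j=(\varphi_j/\varphi)|_E$ are defined. They satisfy $\sum_{j=1}^s\gamma_jw_j=1$. In particular their general combination $w_0$ is nonzero. So $E$ is critical for $\Theta$, and
\[\Theta_E=(\Delta_\varphi)_E+(1-t)\dv w_0+\epsilon\dv(h|_E).\]
By Lemma \ref{adjunction}(1), the first term is lc and all its lc centers dominate $Z$. If $t=1$, the second term is zero. If $t<1$, the $\gamma_j$ are regular on $E$, so the fractional ideal $(w_1,\dots,w_s)$ contains $1$. Pass to a log resolution of $(E,(\Delta_\varphi)_E)$ on which this fractional ideal is invertible. There, $\dv w_0$ is at most a general member of a base point free linear system. Since $1-t<1$, adding the second term preserves log-canonicity and creates no lc center. In both cases the third term then preserves log-canonicity for small $\epsilon$. This proves the claim.

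Apply Lemma \ref{separate} to $\Theta$ and $\cE_\varphi$, and put $\psi=u\varphi$. For every $F$ over $X$,
\begin{equation}\label{bound}
\ord_F\psi\ge\ord_F\varphi-A_\Theta(F)=(1-t)\ord_F\varphi_0-A_\Delta(F)+\epsilon\ord_Fh,
\end{equation}
with strict inequality if $A_\Theta(F)>0$.

Let $F$ be a prime divisor on $X$, with coefficient $\ell$ in $L$. As in the proof of Proposition \ref{extend}, we have $(1-t)\ord_F\varphi_0-A_\Delta(F)\ge-\ell-1$. So \eqref{bound} gives $\ord_F\psi\ge-\ell$ if $\ord_Fh>0$ or $A_\Theta(F)>0$. In the remaining case $\ord_F\varphi\ge-\ell$ and $\ord_Fu\ge0$. Hence $\psi$ is a section of $\cO_X(L)$.

If the center of $F$ contains $Z$, then $\ord_Fh=0$, and \eqref{bound} gives
\begin{equation}\label{two}
A_\psi(F)\ge(1-t)A_{\varphi_0}(F)\ge0.
\end{equation}
So $\psi\in\fb$. Finally, for $E\in\cE\setminus\cE_\varphi$ we have
\[tA_\Theta(E)+(1-t)A_{\varphi_0}(E)=A_\varphi(E)>0.\]
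Thus at least one of the two inequalities in \eqref{two} is strict for $F=E$. Lemma \ref{equalres} now shows that $r=\res\psi$, which is a section of $\cR$.

\emph{Step 4: We compute the kernel in (3).} List the members of $\cC$ as $Z_1,\dots,Z_N$, in order of non-decreasing dimension, and put $T_i=Z_1\cup\dots\cup Z_i$. Then $Z_j\subseteq T_i$ if and only if $j\le i$, and
\begin{equation}\label{chain}
\cJ'_t=\cJ^{T_0}_t\supseteq\cJ^{T_1}_t\supseteq\dots\supseteq\cJ^{T_N}_t=\cJ_t.
\end{equation}
The sheaf $\cJ^{T_{i-1}}_t$ contains $\adj_{Z_i,t}$, and the kernel of $\res_{Z_i}$ on it is $\cJ^{T_i}_t$. For $\varphi\in\cJ^{T_{i-1}}_t$, no lc center of $\Delta_\varphi$ is strictly contained in $Z_i$. So $\res_{Z_i}\varphi\in\cJ_t(Z_i^n)$ by Lemma \ref{adjunction}(2). By part (2) of the theorem, we can subtract an element of $\adj_{Z_i,t}$ from $\varphi$ and land in $\cJ^{T_i}_t$. No subtraction is needed unless $Z_i$ is an lc center of $\Delta_\varphi$.

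The kernel $\mathcal K$ of $\res_Z$ on $\adj_{Z,t}$ consists of the $\varphi\in\cJ'_t$ such that all lc centers of $\Delta_\varphi$ strictly contain $Z$. It contains $\cJ_t$, and it contains $\adj_{Z',t}$ for all $Z'\supsetneq Z$. Start with $\varphi\in\mathcal K$ and move down the chain \eqref{chain} as above. Each subtraction involves some $Z_i\supsetneq Z$, so we remain in $\mathcal K$, and we end in $\cJ_t$. This proves (3).
\end{proof}

\section{Corollaries}

We say that $(Z^n,\bB-c\dv\varphi)$ is lc, or klt, if $a_\Delta(P)+c\ord_P\varphi$ is non-negative, or positive, for all $P$.

\begin{corollary}[Inversion of subadjunction for sub-pairs]\label{subpairs}
Let $Z$ be an lc center of an affine pair $(X,\Delta)$. Let $\varphi\ne0$ be a regular function on $Z$, let $c>0$, and let $k\ge c$ be an integer. Then $(Z^n,\bB-c\dv\varphi)$ is lc if and only if $\varphi^k$ has a regular extension $\psi$ such that $(X,\Delta-\frac ck\dv\psi)$ is lc. It is klt if and only if $\psi$ can be chosen so that, in addition, all lc centers of this sub-pair contain $Z$.
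\end{corollary}

\begin{proof}
Apply parts (4) and (2) of Theorem \ref{main} to $\varphi^k$, with $t=c/k$ and $L=0$.
\end{proof}

For $\varphi=1$ the extension is a unit near $Z$, and we recover log-canonical inversion of adjunction \cite{Kawakita,Hacon,FH}. The next two examples show that our ranges cannot be enlarged.

\begin{example}\label{tangent}
Let $k$ be an integer with $1\le k<c$, and choose $b$ with $1<b<(c+1)/(k+1)$. On $X=\C^2$ put
\[Z=\{y=0\},\qquad C=\{y=x^{k+1}\},\qquad\Delta=Z+bC.\]
Then $\bB$ is $b(k+1)$ times the origin, so $(Z,\bB-c\dv x)$ is klt. If $\psi$ is regular and $(X,\Delta-\frac ck\dv\psi)$ is lc, then $\psi$ vanishes on $C$, because $b>1$. So $\psi|_Z$ is divisible by $x^{k+1}$, and $x^k$ has no such extension. Thus the bound $k\ge c$ is optimal. Taking $k=1$ and $c=t$ shows that parts (2), (3) and (4) of Theorem \ref{main} fail for every $t>1$.
\end{example}

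\begin{example}\label{cusp}
Let $\Delta=Z=\{y^2=x^3\}\subseteq\C^2$, normalized by $z\mapsto(z^2,z^3)$. Then $\bB$ is twice the origin. For $t>1$ the function $z$ lies in $\cJ_t(Z^n,\bB)$ but not in $\cO_Z$, so part (1) fails as well. For $t=1$ it lies in $\cJ'_1(Z^n,\bB)$, so the intersection in part (4) cannot be omitted.
\end{example}

\begin{corollary}\label{filtration}
In Setup \ref{setup}, let $t\le1$. Then $\cJ'_t=\cJ_t+\sum_{Z\in\cC}\adj_{Z,t}$. The quotient $\cJ'_t/\cJ_t$ has a finite filtration whose graded pieces are the sheaves $\cJ_t(Z^n)$, one for each $Z\in\cC$.
\end{corollary}

\begin{proof}
By Step 4 of the proof of Theorem \ref{main}, we have $\cJ_t^{T_{i-1}}=\adj_{Z_i,t}+\cJ_t^{T_i}$, and $\res_{Z_i}$ identifies the $i$-th quotient of \eqref{chain} with $\cJ_t(Z_i^n)$.
\end{proof}

\begin{corollary}[Extension of log pluricanonical forms]
Let $S+B$ be a reduced simple normal crossings divisor on a smooth projective variety $X$. Let $M$ be a semiample Cartier divisor, let $m\ge1$, and put $L_0=m(K_X+S+B)+M$. A section $\sigma$ of $\cO_S(L_0)$ extends to $X$ if and only if $\sigma|_{S\setminus B}$ extends to $X\setminus B$. In particular, every section extends if $X\setminus B$ is affine.
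\end{corollary}

\begin{proof}
We may assume that $\sigma\ne0$. An extension to $X\setminus B$ is a section $\varphi$ of $\cO_X(L)$, where $L=L_0+kB$ for some $k\ge0$. Put $t=1/m$ and $\Delta=S+B-tL_0$. Then $\Delta+tL\ge0$, the divisor $-(K_X+\Delta)=tM$ is semiample, and
\[\Delta_\varphi=S+B-t(L_0+\dv\varphi).\]
A component $E$ of $S$ with $\sigma|_E\ne0$ is critical. Its different is at most $(S+B-E)|_E$, so it is lc. The other components of $S$ have $A_\varphi>0$. Let $\psi$ be given by Proposition \ref{extend}. By (3) there, $L_0+\dv\psi$ has non-negative coefficients along $B$, so $\psi$ is a section of $\cO_X(L_0)$. By (1) and (2) it restricts to $\sigma$.
\end{proof}

Let $\Gamma$ be an effective $\Q$-divisor on a normal variety $X$. We say that $(X,\Gamma)$ is \emph{valuatively lc} at a point $x$ if $(X,\Gamma-\frac1mG)$ is lc near $x$ whenever $m\Gamma$ is integral and $G$ is the divisor of zeros of a nonzero section of $\cO_X(m(K_X+\Gamma))$ near $x$. If $K_X+\Gamma$ is $\Q$-Cartier, this is ordinary log-canonicity. The following statement should be compared with the deformation theorems of \cite{ST}.

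\begin{corollary}\label{valuative}
Let $S$ be a normal prime Cartier divisor on a normal variety $X$, and let $B$ be an effective $\Q$-divisor whose support does not contain $S$. If $(S,B|_S)$ is valuatively lc at $x$, then so is $(X,S+B)$.
\end{corollary}

\begin{proof}
The variety $X$ is smooth along the smooth locus of $S$, so $B|_S$ is defined. Use Example \ref{pluri} with $\Gamma=S+B$, and take $Z=S$. Then $\fb=\cO_X(L)$, and the residue is the restriction map to $\cO_S(m(K_S+B|_S))$. Its kernel is $\cO_X(-S)\cdot\cO_X(L)$. The hypothesis implies that $\cR\subseteq\cJ'_t(Z^n)$ at $x$. By Theorem \ref{main}(4),
\[\cO_X(L)=\cJ'_t+\cO_X(-S)\cdot\cO_X(L)\]
at $x$. Nakayama's lemma gives $\cO_X(L)=\cJ'_t$ at $x$.
\end{proof}

The last corollary is proved by the regularity argument of Popa and Schnell \cite{PS}. It uses the following vanishing theorem \cite[Theorem 6.3]{FujinoFund}. Let $g:Y\to X$ be a morphism of projective varieties with $Y$ smooth, and let $\Lambda$ have simple normal crossings support and coefficients in $[0,1]$. If $D$ is Cartier and $D-(K_Y+\Lambda)$ is $\R$-linearly equivalent to the pull-back of an ample $\R$-divisor, then $H^i(X,g_*\cO_Y(D))=0$ for $i>0$.

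\begin{corollary}[Vanishing]\label{vanishing}
Let $(X,\Delta)$ be a projective pair of dimension $d\ge1$, let $L=0$, and let $0<t\le1$. Let $H$ be very ample, and let $M$ be a Cartier divisor such that
\[tM-(K_X+\Delta)-(1-t)(d+1)H\]
is ample. Then $H^i(X,\cO_X(M)\otimes\mathcal F)=0$ for all $i>0$, where $\mathcal F$ is any of $\cJ_t$, $\cJ'_t$, $\adj_{Z,t}$ and $\cJ_t(Z^n)$.
\end{corollary}

\begin{proof}
The first three sheaves have the form $\cJ^T_t$ with $T\neq X$. By Theorem \ref{main}, the last has the form $\cJ^T_t/\cJ^{T\cup Z}_t$. So it is enough to treat $\fa=\cJ^T_t$.

Let $k$ be the least integer such that $\fa\otimes\cO_X(M+kH)$ is globally generated, and let $\Gamma$ be the divisor of a general section. Take $Y$ and $\Sigma$ as in Proposition \ref{finite}(2), such that $\fa\cdot\cO_Y$ is the ideal of a divisor supported on $\Sigma$. Put $\Theta=\Delta_Y+(1-t)g^*\Gamma$, where $\Delta_Y$ is the crepant pull-back of $\Delta$. Define $N$ from $\Theta$ as in Lemma \ref{separate}, except that $n_j=\lfloor\theta_j\rfloor$ for all components over $T$. Then $\Theta-N$ has simple normal crossings support and coefficients in $[0,1]$.

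The sheaf $g_*\cO_Y(-N)$ consists of the regular functions $\varphi$ such that
\[\ord_E\varphi\ge(1-t)\ord_E\fa-A_\Delta(E)\]
for all components $E$ of $\Sigma$, with strict inequality over $T$. We have $A_\Delta(E)+t\ord_E\fa\ge0$, again strictly over $T$, so every section of $\fa$ satisfies these conditions. Conversely, they imply $A_\varphi(E)\ge(1-t)(A_\Delta(E)+t\ord_E\fa)\ge0$, with the first inequality strict over $T$. Hence $g_*\cO_Y(-N)=\fa$.

The vanishing theorem now shows that $\fa\otimes\cO_X(M+lH)$ has no higher cohomology if
\[M+lH-(K_X+\Delta)-(1-t)(M+kH)\]
is ample. This holds for $l\ge(1-t)(k-d-1)$. By Castelnuovo--Mumford regularity and the minimality of $k$,
\[k\le\lceil(1-t)(k-d-1)\rceil+d<(1-t)(k-d-1)+d+1.\]
Thus $k<d+1$, and we may take $l=0$.
\end{proof}

\end{document}
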